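\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\asc}{\mathsf{asc}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\rmin}{\mathsf{rmin}}
\newcommand{\rmax}{\mathsf{rmax}}
\newcommand{\lmin}{\mathsf{lmin}}
\newcommand{\lmax}{\mathsf{lmax}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\ides}{\mathsf{ides}}
\newcommand{\ealm}{\mathsf{ealm}}
\newcommand{\rpos}{\mathsf{rpos}}
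\newcommand{\fish}{\mathsf{fish}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\op}{\mathrm{open}}
\newcommand{\cl}{\mathrm{closed}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sn}{\mathfrak{S}_n}
\allowdisplaybreaks

\begin{document}

\title[A symmetric chain equidistribution]{A symmetric chain equidistribution on inversion sequences and ascent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin and Schlosser proved a septuple equidistribution on ascent sequences which interchanges maximal entries and right-to-left minima while fixing the numbers of ascents, repeated entries and zeros. They conjectured that the underlying quintuple symmetry holds on all inversion sequences.

This paper gives
\begin{itemize}
\item a common refinement of their theorem and their conjecture: an involution on inversion sequences that interchanges two composition-valued statistics, and that fixes a partition-valued statistic and a statistic whose zero set encodes the ascent sequences;
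\item a positivity theorem on permutations, from which the symmetry follows. In particular, descents and inverse descents remain symmetric when the numbers of records of all four kinds are prescribed.
\end{itemize}
The main tool is a subtraction-free commutation relation for two transfer matrices. We also extend the bi-symmetry of $(\asc,\rep,\zero,\mx)$ from ascent sequences to every level of the interpolating statistic.
\end{abstract}

\maketitle

\section{Introduction and main results}

Ascent sequences encode $({\bf 2+2})$-free posets and the permutations avoiding a certain bivincular pattern, as shown by Bousquet-M\'elou, Claesson, Dukes and Kitaev \cite{bcdk}. They sit inside the inversion sequences, which encode all permutations. Work of Fu, Jin, Lin, Yan and Zhou \cite{fjlyz} and of Jin and Schlosser \cite{js} suggested that the Euler--Stirling statistics have the same symmetries on the two families. We confirm this by proving one theorem that covers both.

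Let $\I_n$ be the set of \emph{inversion sequences} $s=(s_1,\ldots,s_n)$, that is, of integer sequences with $0\le s_i<i$. A position $i<n$ is an \emph{ascent} if $s_i<s_{i+1}$, and $\asc(s)$ is the number of ascents. The set $\A_n$ of \emph{ascent sequences} consists of those $s\in\I_n$ with $s_i\le\asc(s_1,\ldots,s_{i-1})+1$ for $2\le i\le n$. An entry $s_i$ is \emph{maximal} if $s_i=i-1$, and it is a \emph{right-to-left minimum} if all later entries are larger. We write $\mx(s)$, $\rmin(s)$ and $\zero(s)$ for the numbers of maximal entries, right-to-left minima and zeros, and we put $\rep(s):=n-|\{s_1,\ldots,s_n\}|$.

Two auxiliary statistics on $\A_n$ appear in \cite{js}. The first is $\ealm(s):=s_{\mx(s)+1}$, taken to be $0$ if $\mx(s)=n$. For the second, number the right-to-left minima $0,1,2,\ldots$ from the left. Then $\rpos(s)$ is the largest $m$ such that the value of the $m$-th one occurs at least twice after the $(m-1)$-th one, and $\rpos(s)=0$ if there is no such $m$.

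\begin{theorem}[\cite{js}]\label{T:js}
The septuples
\[
(\asc,\rep,\zero,\mx,\ealm,\rmin,\rpos)\quad\text{and}\quad(\asc,\rep,\zero,\rmin,\rpos,\mx,\ealm)
\]
are equidistributed on $\A_n$.
\end{theorem}

\begin{conjecture}[\cite{js}]\label{C:js}
The quintuples $(\asc,\rep,\zero,\mx,\rmin)$ and $(\asc,\rep,\zero,\rmin,\mx)$ are equidistributed on $\I_n$.
\end{conjecture}

To our knowledge, the strongest results towards Conjecture \ref{C:js} are those of Jin \cite{jin}. They give the conjecture when $\zero$ is left out, and when one of $\asc,\rep$ is left out. To state our results we need some finer statistics.

\begin{definition}[chains]\label{D:chain}
Two positions $i<j$ of $s\in\I_n$ are \emph{linked} if $s_i=s_j$ and $s_l>s_i$ for all $i<l<j$. A position is linked to at most one earlier and one later position, so the links divide $[n]:=\{1,\ldots,n\}$ into \emph{chains}. Let $\lambda(s)$ be the partition of $n$ formed by the sizes of the chains. Reading the maximal entries from left to right and recording the sizes of their chains gives a composition $\Y(s)$. The right-to-left minima give a composition $\Z(s)$ in the same way.
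\end{definition}

\begin{definition}[statistic $\fish$]
For $s\in\I_n$, let
\[
\fish(s):=|\{i\in[n]: i-1\text{ occurs in $s$, and $i$ is not an ascent}\}|-1 .
\]
\end{definition}

For example, $s=(0,1,1,0,2,3,6,3)$ has the chains $\{1,4\}$, $\{2,3\}$, $\{5\}$, $\{6,8\}$, $\{7\}$. Thus $\Y(s)=(2,2,1)$ and $\Z(s)=(2,1,2)$, and $\fish(s)=2$.

The lengths of $\Y$ and $\Z$ are $\mx$ and $\rmin$, and both have first part $\zero$. For a composition $\mu=(\mu_0,\mu_1,\ldots)$, let $\last(\mu)$ be the largest $j$ with $\mu_j\ge2$, or $0$ if there is none. We shall see in Lemma \ref{L:asc} that $\ealm=\last(\Y)$ and $\rpos=\last(\Z)$ on $\A_n$, and that the sequences with $\fish=0$ are the ascent sequences up to a relabelling of the values. Our first main result is the following.

\begin{theorem}\label{T:main}
For every $n\ge1$ there are involutions $\Omega$ of $\I_n$ and $\Phi$ of $\A_n$ such that
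\begin{align*}
(\asc,\rep,\fish,\lambda,\Y,\Z)s&=(\asc,\rep,\fish,\lambda,\Z,\Y)\Omega(s)&&\text{for all }s\in\I_n,\\
(\asc,\rep,\lambda,\Y,\Z)s&=(\asc,\rep,\lambda,\Z,\Y)\Phi(s)&&\text{for all }s\in\A_n.
\end{align*}
\end{theorem}

\begin{corollary}\label{C:main}
Conjecture \ref{C:js} is true. More precisely, extend $\ealm$ and $\rpos$ to $\I_n$ as $\last(\Y)$ and $\last(\Z)$. Then the septuples of Theorem \ref{T:js} are equidistributed on the subset of $\I_n$ with any prescribed values of $\fish$ and $\lambda$. Taking $\fish=0$ recovers Theorem \ref{T:js}.
\end{corollary}

Theorem \ref{T:main} comes from a stronger statement about permutations. For $\pi\in\Sn$, let $\des(\pi)$ be the number of descents, that is, of positions $i<n$ with $\pi_i>\pi_{i+1}$, and let $\ides(\pi):=\des(\pi^{-1})$. Let $\lmax$, $\lmin$, $\rmax$, $\rmin$ count the left-to-right maxima and minima and the right-to-left maxima and minima. We write $\chi(\cdot)$ for the truth value, $1$ or $0$, of a statement.

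\begin{definition}[types and chains of a permutation]\label{D:perm}
For $i\in[n]$, put $\delta_i:=\chi(i\text{ is a descent})$ and $\ell_i:=\chi(\pi_i-1\text{ occurs to the right of }\pi_i)$. The \emph{type} of $i$ is
\begin{equation}\label{E:type}
a,\ b,\ c,\ d\quad\text{according as}\quad(\delta_i,\ell_i)=(1,0),\ (1,1),\ (0,0),\ (0,1),
\end{equation}
and $n_a,n_b,n_c,n_d$ count the positions of each type. Positions $i<j$ are \emph{linked} if $\pi_j$ is the nearest larger entry to the right of $\pi_i$, and $\pi_i$ is the largest smaller entry to the left of $\pi_j$. Chains and $\lambda(\pi)$ are defined as before. The compositions $\Y(\pi)$ and $\Z(\pi)$ record the sizes of the chains of the left-to-right minima and of the right-to-left maxima, respectively, from left to right.
\end{definition}

We have $\des=n_a+n_b$ and $\ides=n_b+n_d$. The statistic $\fish(\pi):=n_d$ counts the occurrences of the bivincular pattern of \cite{bcdk}; its distribution has been studied in \cite{es,han}. The lengths of $\Y(\pi)$ and $\Z(\pi)$ are $\lmin(\pi)$ and $\rmax(\pi)$. Both have first part $\lmax(\pi)$, because the left-to-right maxima form one chain.

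Let $a,b,c,d,w,\theta_1,\theta_2,\ldots$ be central variables and let $y_1,y_2,\ldots$ be non-commuting variables. Write $\theta_\mu:=\theta_{\mu_0}\theta_{\mu_1}\cdots$ and $y_\mu:=y_{\mu_0}y_{\mu_1}\cdots$. For a composition $\nu$, define
\begin{equation}\label{E:F}
F_{n,\nu}:=\sum_{\pi\in\Sn,\ \Z(\pi)=\nu}a^{n_a}b^{n_b}c^{n_c}d^{n_d}\,w^{\rmin(\pi)}\,\theta_{\lambda(\pi)}\,y_{\Y(\pi)} .
\end{equation}
Our second main result explains the symmetry by a positivity property.

\begin{theorem}\label{T:perm}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] Each $F_{n,\nu}$ is a polynomial with non-negative integer coefficients in $a+d$, $ad$, $b$, $c$, $w$ and the variables $\theta_m,y_m$.
\item[(ii)] There is an involution of $\Sn$ that fixes $(\des,\ides,\fish,\rmin,\lambda)$ and interchanges $\Y$ and $\Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:four}
The distribution of $(\des,\ides,\lmax,\rmin,\lmin,\rmax)$ on $\Sn$ is invariant under each one of the three exchanges
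\[
\des\leftrightarrow\ides,\qquad\lmax\leftrightarrow\rmin,\qquad\lmin\leftrightarrow\rmax .
\]
Moreover, the sum of $t^{\des(\pi)}x^{\ides(\pi)}$ over the $\pi\in\Sn$ with prescribed values of $\lmax,\rmin,\lmin,\rmax$ lies in $\mathbb{N}[t+x,tx]$.
\end{corollary}

\begin{remark}
Reflections of the permutation diagram only perform two of these three exchanges at a time. Conjecture \ref{C:js} amounts to the third exchange with $\rmin$ left out. With no records prescribed, the positivity follows from Lin's proof \cite{lin} of Gessel's $\gamma$-positivity conjecture.
\end{remark}

The bi-symmetry conjectured in \cite{fjlyz} and proved in \cite{js} for ascent sequences is the case $\fish=0$ of our last result.

\begin{theorem}\label{T:bi}
The quintuples $(\asc,\rep,\fish,\zero,\mx)$ and $(\rep,\asc,\fish,\mx,\zero)$ are equidistributed on $\I_n$.
\end{theorem}

The proof in \cite{js} matches two parallel recursions, one for $(\mx,\ealm)$ and one for $(\rmin,\rpos)$. We use a single recursion, for $\Z$, whose coefficients turn out to involve $a$ and $d$ only through $a+d$ and $ad$. A reflection then turns the symmetry in $a,d$ into the symmetry in $\Y,\Z$. The recursion takes the form of a matrix commutation relation, in the spirit of the matrix ansatz of Derrida, Evans, Hakim and Pasquier \cite{dehp}.

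Section \ref{S:hist} encodes all three families by walks. Section \ref{S:dec} decomposes these walks and derives the commutation relation. Theorems \ref{T:main} and \ref{T:perm} are proved in Section \ref{S:proof} and Theorem \ref{T:bi} in Section \ref{S:bi}. Section \ref{S:final} contains final remarks and an open problem.

\section{Three encodings by walks}\label{S:hist}

The bijections of this section are known. They are due to Fran\c{c}on and Viennot \cite{fv} (Lemma \ref{L:fv}), Baril and Vajnovszki \cite{bv} (Lemma \ref{L:bv}), and Fu, Jin, Lin, Yan and Zhou \cite{fjlyz} (Lemma \ref{L:asc}). We give proofs because we have to follow the chains through them.

\begin{definition}[walks]\label{D:walk}
A \emph{state} is a pair $(h,\sigma)$ with $h\ge0$ and $\sigma\in\{\op,\cl\}$. A \emph{walk} from the state $(h_1,\sigma_1)$ is a non-empty sequence of \emph{steps} $(k_i,u_i,\ell_i)$, $1\le i\le n$, with $u_i,\ell_i\in\{0,1\}$, such that
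\[
0\le k_i<h_i,\qquad\text{where}\quad h_{i+1}:=h_i+u_i+\ell_i-1 .
\]
Step $i$ is a \emph{top step} if $k_i=0$. It is \emph{low} if $k_i=h_i-1$, and \emph{closing} if it is low and $\ell_i=0$. Put $\sigma_{i+1}:=\cl$ if step $i$ is closing, and $\sigma_{i+1}:=\sigma_i$ otherwise. The walk \emph{ends} in $(h_{n+1},\sigma_{n+1})$. Step $i$ is \emph{marked} if it is low and $\sigma_i=\op$.

The \emph{type} of step $i$ is given by \eqref{E:type}, with $\delta_i:=\chi(i<n\text{ and }k_{i+1}\ge k_i+u_i)$. Steps $i<j$ are \emph{linked} if $u_i=1$, $k_j=k_i$, and $k_l>k_i$ for all $i<l<j$. The links divide the steps into chains.
\end{definition}

The \emph{weight} of a walk is the product of the following factors:
\begin{itemize}
\item the type of each step, and $w$ for each closing step;
\item $\theta_m$ for each chain of size $m$;
\item $y_m$ for each chain of size $m$ whose first step is marked, taken in the order of these first steps.
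\end{itemize}
A \emph{history} is a walk from $(1,\op)$ to $(0,\cl)$.

For $\pi\in\Sn$, the \emph{gaps at time $i$} are the maximal intervals of consecutive integers in $\{\pi_i,\ldots,\pi_n\}$. Let $k_i$ be the number of these gaps lying above the one that contains $\pi_i$. Let $u_i:=\chi(\pi_i+1\text{ occurs to the right of }\pi_i)$, and let $\ell_i$ be as in Definition \ref{D:perm}.

\begin{lemma}\label{L:fv}
The map $\pi\mapsto(k_i,u_i,\ell_i)_{i\in[n]}$ is a bijection from $\Sn$ to the histories of length $n$. It preserves types and links. The entry $\pi_i$ is a right-to-left maximum, a right-to-left minimum, or a left-to-right minimum if and only if, respectively, $k_i=u_i=0$, step $i$ is closing, or step $i$ is marked. In particular, the weight of the history is the summand of \eqref{E:F}.
\end{lemma}

\begin{proof}
Removing $\pi_i$ from its gap leaves $u_i+\ell_i$ gaps in its place. So we get a history, and $h_i$ is the number of gaps at time $i$. To invert the map, start with one empty slot. At step $i$, write $i$ into the empty slot that has $k_i$ empty slots above it. Create a new slot directly above this letter if $u_i=1$, and one directly below it if $\ell_i=1$. At the end no slot is empty, and the letters, read upwards, form $\pi^{-1}$.

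After $\pi_i$ is removed, exactly $k_i+u_i$ gaps lie above it. They stay untouched as long as the subsequent entries are smaller than $\pi_i$. Hence the nearest larger entry to the right of $\pi_i$ is at the first position $j>i$ with $k_j<k_i+u_i$. In particular the two definitions of $\delta_i$ agree. For this $j$, no entry to the left of $\pi_j$ has its value between $\pi_i$ and $\pi_j$ if and only if these two lie in the same gap at time $i$. This means $u_i=1$ and $k_j=k_i$, so the links agree.

The entry $\pi_i$ is a right-to-left maximum (minimum) if and only if no gap remains above (below) it, which gives the first two criteria. The first right-to-left minimum is the entry $1$, so $\sigma_i=\op$ if and only if $1\in\{\pi_i,\ldots,\pi_n\}$. Finally, $\pi_i$ is a left-to-right minimum if and only if it lies in the same gap as $1$ at time $i$, that is, if and only if step $i$ is marked. Such an entry is the first of its chain, which gives the last claim.
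\end{proof}

An \emph{extended history} is a sequence $(k_i,u_i,\ell'_i)_{i\in[n]}$ with $u_i,\ell_i'\in\{0,1\}$ such that
\begin{equation}\label{E:ext}
0\le k_i<g_i+\ell'_i,\qquad\text{where}\quad g_1:=0,\quad g_{i+1}:=g_i+u_i+\ell'_i-1,\qquad\text{and}\quad g_{n+1}=0 .
\end{equation}
Apply Lemma \ref{L:fv} to the word $\pi_1\cdots\pi_n0$, viewed as a permutation of $\{0,\ldots,n\}$. The words of this form correspond to the histories of length $n+1$ in which only the last step is closing. With $g_i=h_i-1$, this is condition \eqref{E:ext} on the first $n$ steps. Thus $\Sn$ is in bijection with the extended histories of length $n$. Here $k_i$ and $u_i$ are the same as in the history of $\pi$, we have $\ell'_i=\ell_i+\chi(\pi_i=1)$, and $\pi_i$ is a left-to-right minimum if and only if $k_i=g_i$.

\begin{lemma}\label{L:bv}
There is a bijection $\Gamma:\Sn\to\I_n$ such that
\[
(\des,\,n-1-\ides,\,\fish,\lambda,\Y,\Z)\pi=(\asc,\rep,\fish,\lambda,\Y,\Z)\Gamma(\pi).
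\]
\end{lemma}

\begin{proof}
For $s\in\I_n$, let $\Lambda_i$ be the set of values less than $i$ that occur among $s_i,\ldots,s_n$. Put
\[
k_i:=|\{v\in\Lambda_i:v<s_i\}|,\qquad u_i:=\chi(s_i\text{ occurs again later}),\qquad\ell'_i:=\chi(i-1\text{ occurs in }s).
\]
Then $\Lambda_{i+1}$ arises from $\Lambda_i$ by deleting $s_i$ if $u_i=0$ and adding $i$ if $\ell'_{i+1}=1$. So $|\Lambda_i|=g_i+\ell'_i$, and we obtain an extended history. Conversely, starting from $\Lambda_1=\{0\}$, this rule rebuilds $s$ from any extended history. Since $g_{n+1}=0$, every value that is added is eventually used and deleted, so the two constructions are mutually inverse. Let $\Gamma(\pi)$ be the sequence $s$ with the same extended history as $\pi$.

The elements of $\Lambda_{i+1}$ not exceeding $s_i$ are its $k_i+u_i$ smallest ones. They remain the smallest elements of $\Lambda_j$ as long as $s_{i+1},\ldots,s_{j-1}>s_i$. For such $j$ we therefore have $s_j>s_i$ if and only if $k_j\ge k_i+u_i$, and $s_j=s_i$ if and only if $u_i=1$ and $k_j=k_i$. Hence the ascents and links of $s$ are the descents and links of $\pi$.

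Next, $s_i$ is maximal if and only if $k_i=g_i$, and it is a right-to-left minimum if and only if $k_i=u_i=0$. So $\lambda,\Y,\Z$ are preserved. The number of distinct values of $s$ is $\sum_i\ell'_i=\ides(\pi)+1$. Finally, the position of $1$ in $\pi$ is not a descent, so
\[
\fish(s)+1=|\{i:\ell'_i=1,\ \delta_i=0\}|=n_d+1 .\qedhere
\]
\end{proof}

For instance, $\Gamma(62587314)=(0,1,1,0,2,3,6,3)$.

\begin{lemma}\label{L:asc}
There is a bijection $\beta:\{s\in\I_n:\fish(s)=0\}\to\A_n$ that preserves the relative order of the entries and the positions of the maximal entries, and hence $(\asc,\rep,\lambda,\Y,\Z)$. On $\A_n$ we have $\ealm=\last(\Y)$ and $\rpos=\last(\Z)$.
\end{lemma}

\begin{proof}
A sequence $\tilde s$ of non-negative integers is an ascent sequence if and only if
\begin{equation}\label{E:ascdef}
\tilde s_j\le\asc(\tilde s_1,\ldots,\tilde s_j)\quad\text{for all }j .
\end{equation}
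Indeed, if $j-1$ is an ascent then this is the defining inequality, and otherwise it follows from the inequality for $j-1$.

Let $p$ be the position of the last maximal entry of $s\in\I_n$. Then $p-1$ occurs in $s$ and $p$ is not an ascent. Let $G=\{e_0<e_1<\cdots\}$ consist of $p$ and the ascents of $s$. The condition $\fish(s)=0$ says exactly that every value of $s$ has the form $e_r-1$. In that case a maximal entry before position $p$ is followed by a larger entry, which must be maximal. So $s$ begins with $0,1,\ldots,p-1$.

Define $\tilde s=\beta(s)$ by $s_j=e_{\tilde s_j}-1$. It has the same relative order as $s$ and also begins with $0,1,\ldots,p-1$. For $j>p$,
\[
s_j\le j-2\iff\tilde s_j<|G\cap[j-1]|\iff\tilde s_j\le\asc(\tilde s_1,\ldots,\tilde s_j).
\]
Thus $\tilde s\in\A_n$. Conversely, let $\tilde s\in\A_n$ and let $p\in[n]$ be its first position that is not an ascent. By \eqref{E:ascdef}, the maximal entries of $\tilde s$ are the first $p$ entries. Now $\tilde s$ determines $G$, and the same formula gives its unique preimage $s$.

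Let $s\in\A_n$ have $\mx(s)=p<n$. The maximal entry with value $s_{p+1}$ is linked to position $p+1$. Each larger maximal entry meets the smaller entry $s_{p+1}$ before it can be repeated, so its chain is a singleton. Hence $\last(\Y)=s_{p+1}$. If $p=n$, then both $\ealm$ and $\last(\Y)$ are $0$. Finally, the chain of the $m$-th right-to-left minimum consists of the occurrences of its value after the $(m-1)$-th one, so $\last(\Z)=\rpos$.
\end{proof}

\section{A decomposition of walks}\label{S:dec}

In this section we cut walks at their top steps. We use matrices whose rows (initial states) and columns (final states) are indexed by states, and whose entries are power series in $a,b,c,d$. \emph{Degree} always means total degree in $a,b,c,d$. In each degree, every row below has finitely many non-zero terms, so all products are defined. The identity matrix is written $1$. Define:
\begin{itemize}
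\item $E$, whose entries are the sums of the weights of all walks between two states;
\item $R$, which sends $(h,\sigma)$ to $(h+1,\sigma)$;
\item $S$, which sends $(h,\sigma)$ to $(h-1,\sigma)$ for $h\ge1$ and has zero rows for $h=0$;
\item $P$, the diagonal projection onto the two states with $h=0$;
\item $J$, which fixes the states with $h\ge1$ and sends $(0,\sigma)$ to $(0,\cl)$ with weight $w$;
\item $\Theta_m$, the diagonal matrix with entry $\theta_my_m$ at $(0,\op)$ and $\theta_m$ elsewhere.
\end{itemize}
No walk starts at $h=0$, so we have
\begin{equation}\label{E:basic}
RS=1,\qquad SR+P=1,\qquad RP=PS=PE=0,\qquad JS=S,\qquad JE=E .
\end{equation}
The two transfer matrices are
\begin{equation}\label{E:AB}
A:=cJ+dR+(a+bR)E\qquad\text{and}\qquad B:=(aS+b)(1+E).
\end{equation}

To \emph{lift} a walk means to add $1$ to every $k_i$ and $h_i$. Lifting preserves the weight, and the lifted walks are exactly the walks with no top step. The \emph{level} of a top step $i$ is the state $(h_i-1,\sigma_i)$. A top step is marked if and only if its level is $(0,\op)$. So a chain of $m$ top steps receives its correct factor from $\Theta_m$, applied at the level of its first step.

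Let $i<j$ be consecutive top steps. They are linked if and only if $u_i=1$. The steps strictly between them are either absent or form a lifted walk. None of these steps is linked to a step outside, and the last one has $\delta=0$. So they contribute exactly the weight that they have as a walk on their own. The same holds for the steps before the first top step.

\begin{lemma}\label{L:seg}
Leave aside the factor belonging to the chain of step $i$. Then the steps $i,\ldots,j-1$, viewed as a passage from the level of $i$ to the level of $j$, are enumerated by $A$ if $u_i=1$ and by $B$ if $u_i=0$. Consequently, for $\nu=(\nu_0,\ldots,\nu_q)$, the series $\sum_nF_{n,\nu}$ is the entry in row $(0,\op)$ and column $(0,\cl)$ of
\begin{equation}\label{E:word}
c\,P\,\bigl(\Theta_{\nu_0}A^{\nu_0-1}B\bigr)\cdots\bigl(\Theta_{\nu_{q-1}}A^{\nu_{q-1}-1}B\bigr)\,\Theta_{\nu_q}A^{\nu_q-1}\,JP .
\end{equation}
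\end{lemma}

\begin{proof}
Let step $i$ have level $(h,\sigma)$. The passage to $(h+\ell_i,\sigma_{i+1})$ is described by $R$ if $\ell_i=1$ and by $J$ if $\ell_i=0$. The matrix $J$ supplies the factor $w$ when the step is closing.

If $u_i=1$, then $h_{i+1}-1=h+\ell_i$, and $\delta_i=1$ if and only if $j>i+1$. We obtain $(cJ+dR)+(aJ+bR)E=A$. If $u_i=0$, then $h_{i+1}-1=h+\ell_i-1$, and $\delta_i=1$ in any case. We obtain $(aJ+bR)S(1+E)=B$.

A history begins with a top step of level $(0,\op)$. It ends with a top step of type $c$ whose level has $h=0$, which gives the factor $cJP$. By Lemma \ref{L:fv}, the parts of $\Z(\pi)$ are the sizes of the successive chains of top steps. This proves \eqref{E:word}.
\end{proof}

Put $C:=\sum_{m\ge1}\Theta_mA^m$. The next lemma describes the effect of one additional gap.

\begin{lemma}\label{L:dec}
We have $RE=ER+(1+E)\,C\,(1+R)$.
\end{lemma}

\begin{proof}
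Row $(h,\sigma)$ of $RE$ enumerates the walks from $(h+1,\sigma)$. Those with no top step are the lifts of the walks from $(h,\sigma)$, and they contribute $ER$.

In any other walk, let $i_1<\cdots<i_m$ be the chain of the first top step. The steps before $i_1$ contribute $1+E$, the chain contributes $\Theta_m$, and the steps $i_1,\ldots,i_m-1$ contribute $A^{m-1}$. No link jumps over step $i_m$. Call the steps after $i_m$ the \emph{tail}, and let $(h',\sigma')$ be the state reached from the level of $i_m$ by $R$ or $J$, as in the proof of Lemma \ref{L:seg}.
\begin{itemize}
\item If $u_{i_m}=1$, the tail has no top step, since the chain stops at $i_m$. So the tail is empty or is the lift of a walk from $(h',\sigma')$.
\item If $u_{i_m}=0$, the tail is empty or is an arbitrary walk from $(h',\sigma')$.
\end{itemize}
In both cases $\delta_{i_m}=1$ if and only if the tail is non-empty. Hence step $i_m$ and the tail contribute $AR$ in the first case and $A$ in the second. Summing over $m$ completes the proof.
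\end{proof}

We now split off the simplest parts of $A$ and $B$. Let
\[
V:=(aS+b)E,\qquad A_0:=dR+RV,\qquad B_0:=aS+V .
\]
Since $RV=(a+bR)E$, we have
\begin{equation}\label{E:split}
A=cJ+A_0\qquad\text{and}\qquad B=b+B_0 .
\end{equation}
The matrices $A_0$ and $B_0$ depend on $a$ and $d$ in quite different ways. The coefficients in the following relations do not, and this is the key to the paper.

\begin{proposition}\label{P:rel}
We have
\begin{align}
A_0B_0&=B_0A_0+ad\,P+BC\bigl(A_0+B_0+(a+d)\bigr),\label{E:R1}\\
A_0P&=BCP,\label{E:R2}\\
PB_0&=0.\label{E:R3}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{E:basic} we have $PV=0$, which gives \eqref{E:R3}. Also $(aS+b)RE=(a+bR)E=RV$. So multiplying Lemma \ref{L:dec} on the left by $aS+b$ yields
\begin{equation}\label{E:RV}
RV=VR+BC(1+R).
\end{equation}
Multiplying this on the right by $P$, and using $RP=0$, gives \eqref{E:R2}.

For \eqref{E:R1}, note that $RB_0=a+RV$. Applying \eqref{E:RV} twice, we find
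\begin{align*}
A_0B_0&=d(a+RV)+\bigl(VR+BC(1+R)\bigr)B_0\\
&=ad+d\,RV+V(a+RV)+BC(B_0+a+RV)\\
&=ad+aV+V(dR+RV)+BC(B_0+a+RV+d+dR)\\
&=ad+aV+VA_0+BC(A_0+B_0+a+d).
\end{align*}
Finally, $SRV=V$ because $PV=0$. Thus $aSA_0=ad\,SR+aV$, and so $ad+aV=ad\,P+aSA_0$. Since $aSA_0+VA_0=B_0A_0$, relation \eqref{E:R1} follows.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:perm}}\label{S:proof}

\subsection{Proof of Theorem \ref{T:perm}(i)}\label{ss:i}
Call a \emph{frame} any product, possibly empty, of the matrices $J$, $P$ and $\Theta_m$. Every frame $D$ commutes with $P$. By \eqref{E:R3} we have $JB_0=B_0$, $\Theta_mB_0=\theta_mB_0$ and $PB_0=0$. So $DB_0$ is either zero or $B_0$ times a monomial in the $\theta_m$.

A \emph{term} is a formal expression
\[
T=\gamma\,P\,D_0W_1D_1\cdots W_rD_r\,P\qquad(r\ge0),
\]
where each $D_i$ is a frame, each $W_i$ is $A_0$ or $B_0$, and $\gamma$ is a monomial in $a+d$, $ad$, $b$, $c$ and the $\theta_m$. Its \emph{order} is $\deg\gamma+r$. An \emph{inversion} of $T$ is a pair $i<j$ with $W_i=A_0$ and $W_j=B_0$. As $A_0$ and $B_0$ have no part of degree $0$, a term has no part of degree less than its order.

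By \eqref{E:split}, the matrix \eqref{E:word} is a sum of terms. We rewrite any term with $r\ge1$ as follows, always expanding $B$ and $C$ by means of \eqref{E:split}.

{\sf Case} 1: $W_1=B_0$. Then $T=0$ by \eqref{E:R3}, since $D_0$ commutes with $P$.

{\sf Case} 2: $W_1=A_0$, and some $W_i$ equals $B_0$. Take the first such $i$, so that $W_{i-1}=A_0$. Either $D_{i-1}B_0=0$ and $T=0$, or we absorb $D_{i-1}$ into $\gamma$ and apply \eqref{E:R1} to $W_{i-1}W_i$.
\begin{itemize}
\item The summand $B_0A_0$ gives a term with the same order, the same $r$ and fewer inversions.
\item The summand $ad\,P$ gives a term with the same order and smaller $r$.
\item The last summand gives terms of larger order, since each of its three factors contributes at least $1$ to the order.
\end{itemize}

{\sf Case} 3: all $W_i$ equal $A_0$. By \eqref{E:R2} we may replace $W_rD_rP=A_0PD_rP$ by $BCPD_rP$. This gives terms of larger order.

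Fix $n$ and discard all terms of order greater than $n$, which does not affect the part of degree $n$. Each rewriting then replaces a term by finitely many terms for which the triple
\[
(n-\text{order},\ r,\ \text{number of inversions})
\]
is lexicographically smaller. So the procedure stops, with a finite sum of terms having $r=0$. Each non-zero entry of such a term is $\gamma$ times a monomial in $w$ and the $\theta_m,y_m$. By Lemma \ref{L:seg}, $F_{n,\nu}$ is the sum of the entries in row $(0,\op)$ and column $(0,\cl)$ of the terms of order $n$. This proves (i). \qed

\medskip
By (i), $F_{n,\nu}$ is symmetric in $a$ and $d$. Hence there is an involution $\Xi$ of $\Sn$ with
\begin{equation}\label{E:Xi}
(n_a,n_b,n_c,n_d,\rmin,\lambda,\Y,\Z)\pi=(n_d,n_b,n_c,n_a,\rmin,\lambda,\Y,\Z)\Xi(\pi).
\end{equation}

\begin{remark}\label{R:bij}
The proof constructs such an involution, because nothing has been subtracted. Read each matrix entry as the weighted set that it enumerates. Then Lemmas \ref{L:seg} and \ref{L:dec} are bijections, and every other step in Proposition \ref{P:rel} and in the rewriting only renames objects. So the procedure sends each permutation to a final term, together with a choice of $a$ or $d$ from each factor $a+d$ of $\gamma$. Reversing all these choices and running the procedure backwards gives $\Xi$.
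\end{remark}

\begin{example}
For $n=4$ and $\nu=(2,1)$, the procedure gives
\[
F_{4,(2,1)}=\theta_2\theta_1^2\Bigl(b^2c^2w^2\,y_2y_1+(a+d)\,bc^2w^2\,y_2y_1+ad\,bc\,w\,y_2y_1^2\Bigr).
\]
The three summands account for $2143$, for the pair $3142$ and $2413$, and for $3241$. Thus $\Xi$ interchanges $3142$ and $2413$ and fixes the other two.
\end{example}

\subsection{Proof of Theorem \ref{T:perm}(ii)}
Let $\pi^*$ be obtained by applying the reflection
\[
(i,v)\mapsto(n+1-v,\,n+1-i)
\]
to the diagram $\{(i,\pi_i):i\in[n]\}$ of $\pi$.

The reflection interchanges the right neighbour of a point, in position, with its lower neighbour, in value. It preserves the relation of lying to the right of and below a point. So it interchanges $\delta$ and $\ell$, which swaps the types $a,d$ and fixes the types $b,c$. It also preserves $\rmin$.

Positions $i<j$ with $\pi_i<\pi_j$ are linked if and only if the diagram has no point in the two open strips
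\[
(i,j)\times(\pi_i,\infty)\qquad\text{and}\qquad(-\infty,j)\times(\pi_i,\pi_j).
\]
The reflection interchanges these two conditions, so it maps chains to chains. It also interchanges left-to-right minima and right-to-left maxima, keeping their order from left to right. Therefore
\[
(n_a,n_b,n_c,n_d,\rmin,\lambda,\Y,\Z)\pi=(n_d,n_b,n_c,n_a,\rmin,\lambda,\Z,\Y)\pi^* .
\]

By \eqref{E:Xi}, the bijection $f(\pi):=\Xi(\pi)^*$ interchanges $\Y$ and $\Z$ and fixes $n_a,n_b,n_c,n_d$, $\rmin$ and $\lambda$. Hence it also fixes $\des,\ides,\fish$. To obtain an involution, order the compositions lexicographically. Use $f$ where $\Y<\Z$, use $f^{-1}$ where $\Y>\Z$, and use the identity where $\Y=\Z$. \qed

\subsection{Proofs of Theorem \ref{T:main} and the corollaries}
Conjugating the involution of Theorem \ref{T:perm}(ii) by the bijection $\Gamma$ of Lemma \ref{L:bv} gives $\Omega$. Since $\Omega$ fixes $\fish$, Lemma \ref{L:asc} allows us to put $\Phi:=\beta\circ\Omega\circ\beta^{-1}$. This proves Theorem \ref{T:main}.

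Corollary \ref{C:main} follows from Lemma \ref{L:asc}, because the triples $(\zero,\mx,\ealm)$ and $(\zero,\rmin,\rpos)$ are the same function of $\Y$ and of $\Z$, respectively.

For Corollary \ref{C:four}, recall that $\Y$ and $\Z$ determine $\lmax,\lmin,\rmax$. Substituting $(a,b,c,d)=(t,tx,1,x)$ in Theorem \ref{T:perm}(i) gives the positivity, and with it the exchange $\des\leftrightarrow\ides$. Theorem \ref{T:perm}(ii) gives $\lmin\leftrightarrow\rmax$. The map $\pi\mapsto\pi^{-1}$ fixes $\lmin$ and $\rmax$ and performs the first two exchanges together, so $\lmax\leftrightarrow\rmin$ holds as well. \qed

\section{Proof of Theorem \ref{T:bi}}\label{S:bi}

Position $n$ always has type $c$, so we put $n_c^-:=n_c-1$. Then $\des=n_a+n_b$ and $n-1-\ides=n_a+n_c^-$.

\begin{lemma}\label{L:shift}
There is a bijection of $\Sn$ that transforms
\[
(n_a,n_b,n_c^-,n_d,\lmax,\rmax)\quad\text{to}\quad(n_d,n_c^-,n_b,n_a,\rmax,\lmax).
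\]
\end{lemma}

\begin{proof}
Let $(k_i,u_i,\ell_i)_{i\in[n]}$ be the history of $\pi$; note that $\ell_n=0$. Put $\ell'_1:=1$ and $\ell'_{i+1}:=\ell_i$ for $i<n$. The numbers $g_i$ in \eqref{E:ext} then satisfy $g_i+\ell'_i=h_i$ for $i\le n$, and $g_{n+1}=h_{n+1}$. So $(k_i,u_i,\ell'_i)_{i\in[n]}$ is an extended history. Every extended history has $\ell'_1=1$ and arises exactly once in this way.

Let $\pi'$ be the permutation with this extended history. It has the same $k_i$ and $u_i$ as $\pi$. Hence it has the same descents, the same $\rmax$, and the same $\lmax$, the latter being the size of the first chain of top steps.

Let $\rho:=\pi'_n\cdots\pi'_1$. Reversal interchanges $\lmax$ and $\rmax$. For $i<n$, consider position $n-i$ of $\rho$, which carries the entry $\pi'_{i+1}$. It is a descent if and only if $\delta_i=0$. The value $\pi'_{i+1}-1$ occurs to its right in $\rho$ if and only if $\ell'_{i+1}=0$, that is, $\ell_i=0$. So the pair $(\delta_i,\ell_i)$ of $\pi$ becomes $(1-\delta_i,1-\ell_i)$ in $\rho$. This swaps the types $a,d$ and the types $b,c$ among the first $n-1$ positions.
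\end{proof}

Write $\sim$ for equidistribution on $\Sn$. Using in turn Theorem \ref{T:perm}(ii), Lemma \ref{L:shift}, \eqref{E:Xi}, and Theorem \ref{T:perm}(ii) again, we get
\begin{align*}
(n_a,n_b,n_c^-,n_d,\lmax,\lmin)&\sim(n_a,n_b,n_c^-,n_d,\lmax,\rmax)\\
&\sim(n_d,n_c^-,n_b,n_a,\rmax,\lmax)\\
&\sim(n_a,n_c^-,n_b,n_d,\rmax,\lmax)\\
&\sim(n_a,n_c^-,n_b,n_d,\lmin,\lmax).
\end{align*}
Interchanging $n_b$ and $n_c^-$ interchanges $\des$ and $n-1-\ides$ and fixes $\fish$. Theorem \ref{T:bi} now follows from Lemma \ref{L:bv}. \qed

\section{Final remarks}\label{S:final}

The involution of Remark \ref{R:bij} is recursive, as is the bijection in \cite{js}, and we do not know a direct description of it. We have not addressed the other problem raised in \cite{js}, which asks for a simpler closed form of the quintuple generating function on $\A_n$.

Let $p_n:=\sum_{\pi\in\Sn}a^{n_a}b^{n_b}c^{n_c^-}d^{n_d}$. By Theorem \ref{T:perm}(i), this polynomial has non-negative coefficients in $a+d$, $ad$, $b$, $c$. By Section \ref{S:bi}, it is also symmetric in $b$ and $c$. For example,
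\[
p_4=(b+c)^3+3bc(b+c)+4ad(b+c)+bc(a+d).
\]

\begin{openproblem}
Does $p_n$ lie in $\mathbb{N}[a+d,\,ad,\,b+c,\,bc]$ for every $n$?
\end{openproblem}

A positive answer would give Lin's theorem \cite{lin} at $(a,b,c,d)=(t,tx,1,x)$, and an analogue of it for ascent sequences at $d=0$.

\end{document}
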